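\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the improved Payne inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acampora, Cristoforoni, Nitsch and Trombetti showed that the factor $4$ in
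Payne's inequality between the buckling and Dirichlet eigenvalues of a convex
set can be lowered in every dimension $n\ge2$. We prove their theorem with one
test function, which works for thin and non-thin sets alike. The proof uses only
the classical log-concavity of the first eigenfunction and integration by parts.
In the plane it gives the factor $3.92$.
\end{abstract}

\section{Introduction}

Let $\Om\subseteq\R^n$ be a nonempty open convex set, possibly unbounded, and let
\[
\la(\Om)=\inf_{\varphi\in C_c^\infty(\Om)\setminus\{0\}}
 \frac{\int_\Om|\na\varphi|^2\,dx}{\int_\Om\varphi^2\,dx},
\qquad
\La(\Om)=\inf_{\varphi\in C_c^\infty(\Om)\setminus\{0\}}
 \frac{\int_\Om(\De\varphi)^2\,dx}{\int_\Om|\na\varphi|^2\,dx}.
\]
For bounded $\Om$ these are the first eigenvalues of the Dirichlet Laplacian and
of the buckling problem, and the infima are attained in $H^1_0(\Om)$ and
$H^2_0(\Om)$. Testing with the square of the first Dirichlet eigenfunction,
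Payne \cite{Payne} obtained
\[
\La(\Om)\le4\la(\Om),
\]
which is an equality for $n=1$. Acampora, Cristoforoni, Nitsch and Trombetti
\cite{ACNT} discovered that the constant is not optimal in any other dimension.

\begin{teor}\label{main}
For every $n\ge2$ there is a constant $C_n<4$ such that
\[
\La(\Om)\le C_n\la(\Om)
\]
for all nonempty open convex sets $\Om\subseteq\R^n$.
\end{teor}

The proof in \cite{ACNT} treats two regimes. For non-thin sets, the remainder in
Payne's computation is bounded from below in terms of the diameter, through the
improved log-concavity estimate with which Andrews and Clutterbuck \cite{AC}
proved the fundamental gap conjecture. For thin sets, one selects a
cross-section with small eigenvalue, inscribes a long cylinder over a reduced
copy of it, and uses an oscillating test function on the cylinder.

Here we bound the remainder in terms of the \emph{width}, by completing a square
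(Proposition~\ref{prop}). The resulting term has exactly the form needed to
cancel the error made by using the oscillating test function on $\Om$ itself.
Since the width of a convex set is at most a dimensional constant times
$\la(\Om)^{-1/2}$, this works uniformly. The two regimes, the cylinders and the
Andrews--Clutterbuck estimate are no longer needed, and in the plane the
constant drops from about $3.999997$ to $3.92$.

The oscillating test function and the idea of exploiting Payne's remainder are
taken from \cite{ACNT}. Proposition~\ref{prop} is the new ingredient. Its proof
combines two classical devices: the first Newton tensor of a Hessian, which is
divergence free (see \cite{Reilly}), and the proof of Wirtinger's inequality by
completion of a square (see \cite[Chapter VII]{HLP}).

Finally, we mention two related works. The buckling eigenvalue of the infinite
strip is computed in \cite{ACNT2}. For a different inequality, that of Payne and
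Stakgold, Della Pietra \cite[Proposition 7.1]{DP} gives a direct proof of a
uniform improvement on planar convex sets.

\section{Computations for an oscillating test function}

We write $h_j=\partial h/\partial x_j$ and omit $dx$ from the integrals. The
following computation is the first step of \cite[Lemma 3.6]{ACNT}.

\begin{lemma}\label{osc}
Let $\Om\subset\R^n$ be bounded and open, let $h\in H^2_0(\Om)$, $\mu>0$ and
$1\le j\le n$. Then
\begin{equation}\label{eq:osc}
\La(\Om)\int_\Om\bigl(|\na h|^2+\mu h^2\bigr)
\le\int_\Om\bigl((\De h)^2+4\mu h_j^2+2\mu|\na h|^2+\mu^2h^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The real and imaginary parts of $\psi=h\,e^{i\sqrt\mu\,x_j}$ lie in
$H^2_0(\Om)$, so $\La(\Om)\int_\Om|\na\psi|^2\le\int_\Om|\De\psi|^2$. Now use
\[
|\na\psi|^2=|\na h|^2+\mu h^2,\qquad
|\De\psi|^2=(\De h-\mu h)^2+4\mu h_j^2,\qquad
-\int_\Om h\De h=\int_\Om|\na h|^2. \qedhere
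\]
\end{proof}

To see what is needed, consider the profile $h=\sin^2x_1$ of the strip
$\{0<x_1<\pi\}$, for which $\la=1$. The integrals of $h^2$, $|\na h|^2$ and
$(\De h)^2$ across the strip are in the ratio $3:4:16$, and $h_2=0$. The quotient
of the two integrals in \eqref{eq:osc}, with $j=2$, is then
\begin{equation}\label{eq:R}
R(\mu)=\frac{16+8\mu+3\mu^2}{4+3\mu}=4-\frac{\mu(4-3\mu)}{4+3\mu},
\end{equation}
which is less than $4$ for $0<\mu<4/3$. On a general set the term $4\mu h_j^2$
does not vanish, and we have to absorb it.

\section{Proof of the main result}

Apart from standard elliptic regularity, the only result that we quote is the
theorem of Brascamp and Lieb \cite[Theorem 6.1]{BL}.

\begin{teor}[Log-concavity]\label{BL}
If $u$ is a positive first Dirichlet eigenfunction of a bounded open convex set,
then $-\log u$ is convex.
\end{teor}

\begin{prop}[Payne's estimate with a remainder]\label{prop}
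Let $\Om$ be a smooth bounded open convex set contained in $\{|x_1|<w/2\}$. Let
$\la=\la(\Om)$, let $u>0$ be a first Dirichlet eigenfunction, and let $h=u^2$.
Then $h\in H^2_0(\Om)$, and
\begin{gather}
3\int_\Om|\na h|^2=4\la\int_\Om h^2,\label{eq:grad}\\
\int_\Om(\De h)^2+\frac{2\pi^2}{w^2}\sum_{j=2}^n\int_\Om h_j^2
\le4\la\int_\Om|\na h|^2.\label{eq:key}
\end{gather}
\end{prop}

\begin{proof}
Set
\[
v=-\log u,\qquad A=(\De v)I-D^2v.
\]
By Theorem~\ref{BL} the eigenvalues of $D^2v$ are nonnegative, so none exceeds
their sum, and $A$ is positive semidefinite. Its columns are divergence free,
because $\sum_i\partial_iA_{ij}=\partial_j\De v-\De v_j=0$.

No boundary terms occur below. Indeed $u\in C^\infty(\overline\Om)$, so
$h\na v=-u\na u$ and $hD^2v=\na u\otimes\na u-uD^2u$ are smooth up to the
boundary. Hence $h$, $\na h$, $h^2\na v$ and $h^2A$ are smooth up to the boundary
and vanish there. In particular $h\in H^2_0(\Om)$.

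\step{1}{Computing the remainder}
We have $\na h=-2h\na v$, and the equation for $u$ reads
$\De v=\la+|\na v|^2$. Therefore
\begin{equation}\label{eq:parts}
\int_\Om h^2v_{jj}=-2\int_\Om hh_jv_j=\int_\Om h_j^2\qquad(1\le j\le n),
\end{equation}
and $\De h=4h|\na v|^2-2h\De v$ becomes
\begin{equation}\label{eq:h}
\De h+4\la h=2h\De v.
\end{equation}
Multiplying \eqref{eq:h} by $h$, integrating and using \eqref{eq:parts} gives
\eqref{eq:grad}. Differentiating \eqref{eq:h}, with $\na\De v=2D^2v\,\na v$,
gives
\[
\na(\De h+4\la h)=2\De v\,\na h+4hD^2v\,\na v=2A\na h.
\]
We take the scalar product with $\na h$ and integrate, to find
\begin{equation}\label{eq:rem}
4\la\int_\Om|\na h|^2-\int_\Om(\De h)^2=2\int_\Om\langle A\na h,\na h\rangle.
\end{equation}

\step{2}{Completing the square}
Let $0<k<\pi/w$. The function $f=k\tan(kx_1)$ is smooth on $\overline\Om$ and
satisfies $\partial_1f=k^2+f^2$. Since $Ae_1$ is divergence free,
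\[
0\le\bigl\langle A(\na h+fhe_1),\na h+fhe_1\bigr\rangle
=\langle A\na h,\na h\rangle+\divv(fh^2Ae_1)-k^2h^2A_{11}.
\]
As $A_{11}=v_{22}+\dots+v_{nn}$, integration and \eqref{eq:parts} yield
\[
\int_\Om\langle A\na h,\na h\rangle\ge k^2\int_\Om h^2A_{11}
=k^2\sum_{j=2}^n\int_\Om h_j^2.
\]
Insert this in \eqref{eq:rem} and let $k\to\pi/w$ to obtain \eqref{eq:key}.
\end{proof}

We also need to compare the width with the eigenvalue. This follows from a
classical property of the centroid (see \cite{BF}), whose proof we include. Let
$B$ denote the unit ball of $\R^n$.

\begin{lemma}\label{width}
Every bounded open convex set $\Om\subset\R^n$ lies between two parallel
hyperplanes whose distance $w$ satisfies $w^2\la(\Om)\le(n+1)^2\la(B)$.
\end{lemma}

\begin{proof}
Place the centroid of $\Om$ at the origin, and let $r\nu$, with $|\nu|=1$, be a
nearest boundary point. Then $rB\subseteq\Om$, so $r^2\la(\Om)\le\la(B)$, and
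$g(x)=r-x\cdot\nu$ is positive in $\Om$. For $y\in\Om$ and $0<t<1$ we have
$g>tg(y)$ on the subset $ty+(1-t)\Om$ of $\Om$. Hence
\[
r|\Om|=\int_\Om g\ge g(y)\int_0^1(1-t)^n|\Om|\,dt=\frac{g(y)\,|\Om|}{n+1}.
\]
Thus $0<g\le(n+1)r$ in $\Om$, and we can take $w=(n+1)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
With $R$ as in \eqref{eq:R}, set
\begin{equation}\label{eq:Cn}
\mu=\frac{(n-1)\pi^2}{2(n+1)^2\la(B)},\qquad C_n=R(\mu).
\end{equation}
Since $B$ lies in a strip of width $2$, we have $\la(B)\ge\pi^2/4$. So
$0<\mu<1$ and $C_n<4$.

Suppose first that $\Om$ is smooth and bounded. By scaling and
Lemma~\ref{width}, we may assume that $\la(\Om)=1$ and
$\Om\subset\{|x_1|<w/2\}$, with $w^2\le(n+1)^2\la(B)$. Then
$4\mu\le2(n-1)\pi^2/w^2$. Normalize $h=u^2$ by $\int_\Om h^2=3$, so that
$\int_\Om|\na h|^2=4$ by \eqref{eq:grad}. Choose the index $j\in\{2,\dots,n\}$
for which $\int_\Om h_j^2$ is smallest. By \eqref{eq:key},
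\[
\int_\Om(\De h)^2+4\mu\int_\Om h_j^2\le16,
\]
and Lemma~\ref{osc} gives
\[
\La(\Om)\le\frac{16+8\mu+3\mu^2}{4+3\mu}=C_n.
\]

Now let $\Om$ be any open convex set, and let
$\varphi\in C_c^\infty(\Om)\setminus\{0\}$. There is a smooth bounded open convex
set $\Om'$ with $\supp\varphi\subset\Om'\subseteq\Om$. For instance, enclose
$\supp\varphi$ in a bounded polytope $\{\ell_1<0,\dots,\ell_m<0\}\subseteq\Om$,
with $\ell_i$ affine, and take $\Om'=\{\sum_ie^{t\ell_i}<1\}$ for large $t$. Then
\[
\La(\Om)\le\La(\Om')\le C_n\la(\Om')
\le C_n\frac{\int_\Om|\na\varphi|^2}{\int_\Om\varphi^2},
\]
and we conclude by taking the infimum over $\varphi$.
\end{proof}

\begin{oss}
Since $\la(B)$ is the square of the first positive zero of the Bessel function
$J_{n/2-1}$, formula \eqref{eq:Cn} gives
\[
C_2<3.92,\qquad C_3<3.95,\qquad C_4<3.97,\qquad C_5<3.98.
\]
As $n\to\infty$ these constants tend to $4$, and the constant
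$\frac83\bigl(\sqrt{2-4/n}+2/n\bigr)$, found in \cite[Remark 3.8]{ACNT} for
$n\ge5$, becomes the better one. It is below $3.97$ for $n\ge6$. Together, the
two estimates give $\La(\Om)\le3.98\,\la(\Om)$ for convex sets in every dimension
$n\ge2$. Our argument does not decide the question, raised in \cite{ACNT}, of
whether the infinite strip gives the optimal constant.
\end{oss}

\begin{thebibliography}{9}

\bibitem{ACNT}
P.~Acampora, E.~Cristoforoni, C.~Nitsch and C.~Trombetti,
\emph{An improved version of a spectral inequality by Payne},
J. Differential Equations \textbf{461} (2026), 114138.
Numbering follows arXiv:2507.08631.

\bibitem{ACNT2}
P.~Acampora, E.~Cristoforoni, C.~Nitsch and C.~Trombetti,
\emph{On the buckling eigenvalue of unbounded cylinders}, arXiv:2607.15981.

\bibitem{AC}
B.~Andrews and J.~Clutterbuck,
\emph{Proof of the fundamental gap conjecture},
J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

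\bibitem{BF}
T.~Bonnesen and W.~Fenchel,
\emph{Theory of Convex Bodies}, BCS Associates, 1987.

\bibitem{BL}
H.~J.~Brascamp and E.~H.~Lieb,
\emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems,
including inequalities for log concave functions, and with an application to the
diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{DP}
F.~Della Pietra,
\emph{Sharp bounds for the efficiency of the first Dirichlet eigenfunction in the
plane}, arXiv:2612.48611.

\bibitem{HLP}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Payne}
L.~E.~Payne,
\emph{Inequalities for eigenvalues of membranes and plates},
J. Rational Mech. Anal. \textbf{4} (1955), 517--529.

\bibitem{Reilly}
R.~C.~Reilly,
\emph{On the Hessian of a function and the curvatures of its graph},
Michigan Math. J. \textbf{20} (1973), 373--383.

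\end{thebibliography}
\end{document}
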